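\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\def\Ric{\operatorname{Ric}}
\def\Rm{\operatorname{R}}
\def\tr{\operatorname{tr}}
\def\End{\operatorname{End}}
\def\dv{\operatorname{div}}
\def\I{\sqrt{-1}}
\def\db{\bar{\partial}}
\numberwithin{equation}{section}

\begin{document}
\title[Holonomy of the Bismut connection]{Holonomy of the Bismut connection on complex manifolds of general type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Berger's holonomy theorem for the Bismut connection of an arbitrary Hermitian metric on a compact complex manifold of general type. If the restricted holonomy group is irreducible, then either it is $\mathsf{U}(m)$, or the metric is K\"ahler and locally symmetric. Nothing is assumed about the torsion or the curvature. We also construct, in every dimension $m\ge 2$, a non-projective compact K\"ahler manifold with holonomy $\mathsf{U}(m)$ which is $\mathcal{BC}$-$p$ quasi-positive for all $p$. This answers questions of Ni and of Zhang--Zhang.
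\end{abstract}

\maketitle

\section{Introduction}

An irreducible Riemannian metric has very little freedom in its holonomy \cite{Berger, Simons}. For K\"ahler metrics the classification reads as follows. Throughout, manifolds are connected and $m\ge 2$ is the complex dimension.

\begin{theorem}[Berger, Simons]\label{thm:BS}
If the restricted holonomy group of a K\"ahler manifold $(M^m,g)$ is irreducible, then either $g$ is locally symmetric, or the group is $\mathsf{U}(m)$, $\mathsf{SU}(m)$ or $\mathsf{Sp}(m/2)$.
\end{theorem}

When a Hermitian metric is not K\"ahler, the connections which preserve both $g$ and $J$ have torsion. The two most studied are the Chern connection $\nabla^c$ and the Bismut (or Strominger) connection $\nabla$, the only one whose torsion is a $3$-form. Yau \cite{Yau-op} asked {\it what can be said about a compact Hermitian manifold whose holonomy is a proper subgroup of $\mathsf{U}(m)$.}

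A tensor over $T^{1,0}M$ which is parallel for the Chern connection is holomorphic. For this connection the question therefore belongs to the theory of holomorphic $G$-structures, and on K\"ahler--Einstein manifolds it can be approached by the Bochner method \cite{Kob, KO}. A tensor which is parallel for the Bismut connection need not be holomorphic. To our knowledge, all earlier theorems of Berger type for this connection restrict the torsion. Cleyton and Swann \cite{CS} treated metric connections with parallel torsion. Ni \cite{Ni-JGA} proved that {\it a Hermitian connection with nonzero parallel torsion and irreducible holonomy has holonomy inside $\mathsf{SU}(m)$.} Recently he determined these groups \cite{Ni-26}: {\it for the Bismut connection they are exactly the compact simple groups in their complexified adjoint representations.} Reducible holonomy with closed torsion was studied by Stecker \cite{Stecker}.

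Our main result has no hypothesis on the torsion or the curvature. The hypothesis is on the complex manifold alone. Recall that a compact complex manifold is of general type if its Kodaira dimension equals its dimension. It need not admit a K\"ahler metric.

\begin{theorem}\label{thm:main}
Let $M^m$ be a compact complex manifold of general type and let $g$ be any Hermitian metric on $M$. Assume that the restricted holonomy group $G$ of the Bismut connection acts irreducibly on $T^{1,0}M$. Then either $G=\mathsf{U}(m)$, or $g$ is a locally symmetric K\"ahler metric and $M$ is a quotient of a bounded symmetric domain.
\end{theorem}

So on these manifolds torsion produces no new irreducible holonomy group, and no new metric with an irreducible group other than $\mathsf{U}(m)$. The latter statement is false for the Chern connection. Indeed, a conformal change supported in a small ball does not alter the Chern holonomy of a compact quotient of an irreducible bounded symmetric domain. Some hypothesis on $M$ is also needed: compact quotients of complex simple Lie groups have Kodaira dimension zero, and they carry non-K\"ahler metrics with adjoint Bismut holonomy \cite{Ni-26}.

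The main step is the next theorem, which also applies to reducible groups. Let $\mathfrak{g}\subset\mathfrak{u}(m)$ be the Lie algebra of $G$ and put $\mathfrak{h}=\mathfrak{g}\oplus\I\mathfrak{g}\subset \mathfrak{gl}(m,\mathbb{C})$. We say that $G$ is of {\it finite type} if $\mathfrak{h}$ contains no matrix of rank one. Every irreducible group other than $\mathsf{U}(m)$, $\mathsf{SU}(m)$, $\mathsf{Sp}(m/2)$ and $\mathsf{Sp}(m/2)\mathsf{U}(1)$ is of finite type.

\begin{theorem}\label{thm:finite}
Let $(M^m,g)$ be a Hermitian manifold, possibly incomplete, whose restricted Bismut holonomy group is of finite type.

(i) Let $f:C\to M$ be a holomorphic map from a compact Riemann surface such that $f^*T^{1,0}M$ is semistable of negative degree. Then the torsion of $g$ vanishes at every point of $f(C)$.

(ii) If $M$ is compact and of general type, then $g$ is a locally symmetric K\"ahler metric and $M$ is a quotient of a bounded symmetric domain.
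\end{theorem}

These theorems do not settle Yau's question for every compact Hermitian manifold. Manifolds of smaller Kodaira dimension, and reducible groups which are not of finite type, remain to be understood.

In \cite{Ni-JGA, Ni-26} the parallel torsion is a Lie bracket on $T^{1,0}M$ on which the holonomy acts by automorphisms. For a general metric there is no such bracket. We use instead the Lie algebra generated by the $(0,1)$-vector fields which are metrically dual to local holomorphic $1$-forms. Its bracket is linear over the holomorphic functions, and it is abelian exactly when $g$ is K\"ahler. Its elements preserve the $G$-structure in the $(0,1)$-directions, so it has finite rank when $G$ is of finite type. Comparing slopes along a curve then shows that it is nilpotent, and finally that it is abelian. The generators are Chern parallel in the $(0,1)$-directions. Frames of this kind are also used in the recent work \cite{CHSC} on constant holomorphic sectional curvature. The group $\mathsf{Sp}(m/2)\mathsf{U}(1)$ is not of finite type, and we exclude it by a separate vanishing theorem.

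We now turn to projectivity. Let $\Rm$ be the curvature of a K\"ahler metric. For a $p$-dimensional subspace $\Sigma\subset T^{1,0}_xM$ with unitary basis $\{e_i\}$ put
$$
\Rm_\Sigma(v)=\sum_{i=1}^p\Rm(v,\bar v,e_i,\bar e_i).
$$
Following \cite{Ni-Crelle}, the metric is $\mathcal{BC}$-$p$ positive (nonnegative) at $x$ if for every such $\Sigma$ there is a unit vector $v$ with $\Rm_\Sigma(v)>0$ ($\ge 0$). It is $\mathcal{BC}$-$p$ quasi-positive if it is nonnegative everywhere and positive somewhere. Ni proved that {\it a compact K\"ahler manifold with $\mathcal{BC}$-$2$ positive curvature is projective} \cite{Ni-Crelle}. For several stronger conditions it is enough to have quasi-positivity, or nonnegativity together with holonomy $\mathsf{U}(m)$; see \cite{Ni-JGA, Tang, DN, ZZ}. In \cite{Ni-JGA} he asked whether either weakening suffices for $\mathcal{BC}$-$2$. Zhang and Zhang \cite{ZZ} proved that {\it $\mathcal{BC}$-$p$ positivity for all $p$ implies rational connectedness}, and asked whether quasi-positivity suffices. One example gives a negative answer to all of these questions.

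\begin{theorem}\label{thm:BC}
Let $S$ be any K3 surface. Then $S\times\mathbb{P}^{m-2}$ has a K\"ahler metric with holonomy $\mathsf{U}(m)$ which is $\mathcal{BC}$-$p$ quasi-positive for every $1\le p\le m$. This manifold is not rationally connected, and it is not projective if $S$ is not.
\end{theorem}

\section{Preliminaries}

We write $T'=T^{1,0}M$ and $T''=T^{0,1}M$, and $\Omega$ for the holomorphic cotangent bundle. The metric is extended complex bilinearly, and $\omega=g(J\cdot,\cdot)$. The Chern torsion is $T^c$. It preserves $T'$ and $T''$, has no mixed part, and vanishes exactly when $g$ is K\"ahler. The torsion and curvature of the Bismut connection are $T$ and $\Rm_{X,Y}=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. The $3$-form $H=g(T(\cdot,\cdot),\cdot)$ has type $(2,1)+(1,2)$.

In holomorphic coordinates (see \cite{Gau97}),
$$
\nabla^c_{\partial_i}\partial_j=g^{k\bar l}\partial_ig_{j\bar l}\,\partial_k,\qquad
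\nabla_{\partial_i}\partial_j=g^{k\bar l}\partial_jg_{i\bar l}\,\partial_k .
$$
Hence for vector fields $U,W$ which are both of type $(1,0)$ or both of type $(0,1)$,
\begin{equation}\label{eq:basic}
\nabla_UW=\nabla^c_UW-T^c(U,W)=\nabla^c_WU+[U,W].
\end{equation}

The complexified holonomy algebras form a $\nabla$-parallel bundle of Lie subalgebras of $\End(T'')$, which contains every $\Rm_{X,Y}|_{T''}$. We denote this bundle by $\mathfrak{h}$ as well. Since $T''$ is dual to $T'$, it has no element of rank one when $G$ is of finite type. We need two classical facts about linear Lie algebras.

\begin{proposition}\label{prop:linear}
Let $E$ be a complex vector space and $\mathfrak{h}\subset\End(E)=E^*\otimes E$ a complex Lie subalgebra.

(i) If $\mathfrak{h}$ has no element of rank one, then for large $r$
\begin{equation}\label{eq:prolong}
(S^{r+1}E^*\otimes E)\cap((E^*)^{\otimes r}\otimes\mathfrak{h})=0.
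\end{equation}

(ii) If $\mathfrak{h}$ is irreducible and has an element of rank one, then it is $\mathfrak{gl}(E)$, $\mathfrak{sl}(E)$, $\mathfrak{sp}(E)$ or $\mathfrak{sp}(E)\oplus\mathbb{C}\operatorname{id}$.
\end{proposition}
\begin{proof}
Let $\mathfrak{h}^\perp\subset E\otimes E^*$ be the annihilator of $\mathfrak{h}$. The space in (\ref{eq:prolong}) is dual to the degree $r+1$ part of the graded module $(SE\otimes E^*)/SE\cdot\mathfrak{h}^\perp$ over $SE=\mathbb{C}[E^*]$. The fiber of this module at $\zeta\in E^*$ is dual to $\{v:\zeta\otimes v\in\mathfrak{h}\}$, which is zero for $\zeta\ne0$. So the module is supported at the origin and is finite dimensional. This proves (i). Part (ii) is Cartan's classification of the irreducible algebras of infinite type; see \cite{GQS}.
\end{proof}

We use the following standard facts about bundles on a compact Riemann surface. Every $\db$-operator on a smooth complex vector bundle defines a holomorphic structure. The slopes of the subsheaves of a fixed holomorphic bundle are bounded above. If $F$ is semistable of slope $\mu$, then $F^{\otimes k}$ is semistable of slope $k\mu$ (a consequence of \cite{NS}), so the image of a nonzero holomorphic map from $F^{\otimes k}$ to a vector bundle has slope at least $k\mu$.

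The curves to which these facts will be applied are supplied by the next proposition.

\begin{proposition}\label{prop:curves}
Let $M$ be a compact complex manifold of general type. Consider the holomorphic maps $f:C\to M$ from compact Riemann surfaces for which $f^*T'$ is semistable of negative degree. Their images cover a dense subset of $M$.
\end{proposition}
\begin{proof}
Since $M$ is Moishezon, there is a modification $\pi:\widehat M\to M$ with $\widehat M$ smooth and projective. By \cite{BCHM}, $\widehat M$ has a canonical model $N$, a normal projective variety with canonical singularities and $K_N$ ample. After further blow-ups we have a birational morphism $q:\widehat M\to N$. Write
$$
K_{\widehat M}=\pi^*K_M+E_\pi=q^*K_N+E_q,
$$
where $E_\pi$ is the Jacobian divisor of $\pi$, and $E_q\ge0$ is $q$-exceptional. For sufficiently divisible $k$ the fixed divisor of $|kK_{\widehat M}|$ is $kE_q$. All sections of $kK_{\widehat M}$ are pulled back from $M$, so $E_\pi\le E_q$. Let $N_0\subset N$ be the open set over which $q$ is an isomorphism. Its complement has codimension at least two, and $\pi\circ q^{-1}:N_0\to M$ is a local biholomorphism with dense image.

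The tangent sheaf of a projective variety with canonical singularities and ample canonical class is semistable with respect to that class \cite[Theorem A]{Gue}. By Flenner's theorem \cite{Fle}, its restriction to a general complete intersection $C$ of $m-1$ members of $|kK_N|$ is semistable when $k$ is large and divisible. Such a $C$ is a smooth curve contained in $N_0$, and $-K_N\cdot C<0$. These curves cover a dense subset of $N_0$. Take $f=\pi\circ q^{-1}|_C$.
\end{proof}

\section{A Lie algebra of $(0,1)$-vector fields}

In this section $(M,g)$ is any Hermitian manifold. For a $(1,0)$-form $\alpha$ define $\alpha^\sharp\in T''$ by $g(X,\alpha^\sharp)=\alpha(X)$. This is a complex linear, Chern parallel isomorphism $\Omega\to T''$. If $\alpha$ is a local holomorphic $1$-form, then
\begin{equation}\label{eq:par}
\nabla^c_W\alpha^\sharp=0\qquad\mbox{for all }W\in T''.
\end{equation}
Together with (\ref{eq:basic}) this gives, for holomorphic $\alpha,\beta$ and any $(0,1)$-vector field $W$,
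\begin{equation}\label{eq:lie}
\nabla_{\alpha^\sharp}W=[\alpha^\sharp,W],\qquad [\alpha^\sharp,\beta^\sharp]=-T^c(\alpha^\sharp,\beta^\sharp).
\end{equation}

For local holomorphic $1$-forms $\alpha_1,\dots,\alpha_k$ put
$$
b_1(\alpha_1)=\alpha_1^\sharp,\qquad b_k(\alpha_1,\dots,\alpha_k)=[\alpha_1^\sharp,b_{k-1}(\alpha_2,\dots,\alpha_k)].
$$
Vector fields of type $(0,1)$ annihilate holomorphic functions, so $b_k$ is multilinear over $\mathcal{O}_M$. It therefore defines a smooth bundle map $b_k:\Omega^{\otimes k}\to T''$. By (\ref{eq:lie}), $b_2$ vanishes exactly where $T^c$ does, and
\begin{equation}\label{eq:recursion}
\nabla_{\alpha^\sharp}\big(b_k(\alpha_1,\dots,\alpha_k)\big)=b_{k+1}(\alpha,\alpha_1,\dots,\alpha_k).
\end{equation}

Let $D$ denote Chern differentiation in the $(0,1)$-directions, acting on tensors over $T''$. Thus for a $(0,1)$-vector field $U$, the derivative $D^iU$ is a section of $(T''^*)^{\otimes i}\otimes T''$. In particular $DU\in\End(T'')$. Let $\mathcal{S}$ be the sheaf of smooth $(0,1)$-vector fields $U$ with $DU\in\mathfrak{h}$.

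\begin{lemma}\label{lemma:closed}
The sheaf $\mathcal{S}$ is closed under the Lie bracket. It contains $b_k(\alpha_1,\dots,\alpha_k)$ for all holomorphic $\alpha_1,\dots,\alpha_k$.
\end{lemma}
\begin{proof}
Put $A_U=-DU$. By (\ref{eq:basic}), $[U,\cdot]=\nabla_U+A_U$ on sections of $T''$. As in Kostant's study of Killing fields \cite{Kostant}, the Jacobi identity gives
$$
A_{[U,W]}=\Rm_{U,W}+\nabla_UA_W-\nabla_WA_U+[A_U,A_W].
$$
If $A_U$ and $A_W$ lie in $\mathfrak{h}$, so does each term on the right. Finally $\alpha^\sharp\in\mathcal{S}$ by (\ref{eq:par}).
\end{proof}

By a $\db$-operator on a smooth complex vector bundle we mean an operator which in a local frame has the form $\db+A$, with $A$ a matrix of $(0,1)$-forms. We do not require its square to vanish. The next lemma is the usual prolongation of an equation of finite type.

\begin{lemma}\label{lemma:jets}
Assume that $G$ is of finite type. Then there are a smooth complex vector bundle $\mathcal{K}$ on $M$ with a $\db$-operator $\db_{\mathcal{K}}$, a bundle map $\operatorname{pr}:\mathcal{K}\to T''$, and bundle maps $\hat b_k:\Omega^{\otimes k}\to\mathcal{K}$ for all $k\ge1$, such that $\operatorname{pr}\circ\,\hat b_k=b_k$ and $\hat b_k$ sends local holomorphic sections to sections annihilated by $\db_{\mathcal{K}}$.
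\end{lemma}
\begin{proof}
Choose $r\ge1$ so that (\ref{eq:prolong}) holds for $E=T''_x$ at one point $x$, and hence at all points. Put
$$
\mathcal{K}=\bigoplus_{i=0}^r(T''^*)^{\otimes i}\otimes T'',\qquad j(U)=(U,DU,\dots,D^rU),
$$
and let $\operatorname{pr}$ be the projection to the first summand. Let $P$ be the orthogonal projection of $\End(T'')$ onto the orthogonal complement of $\mathfrak{h}$. Let $\operatorname{Sym}$ be the symmetrization in the covariant indices.

Take $U\in\mathcal{S}$. Differentiating $P(DU)=0$ a total of $r$ times expresses $(1\otimes P)D^{r+1}U$ linearly in terms of $j(U)$. The Ricci identities do the same for $D^{r+1}U-\operatorname{Sym}D^{r+1}U$. Only $(0,1)$-derivatives occur in them, since $T^c(T'',T'')\subset T''$. In both expressions the coefficients are smooth tensors on $M$ which do not depend on $U$. By (\ref{eq:prolong}) the bundle map
$$
t\longmapsto\big(t-\operatorname{Sym}t,\ (1\otimes P)t\big)
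$$
is injective on $(T''^*)^{\otimes(r+1)}\otimes T''$, so it has a smooth left inverse. Hence there is a smooth bundle map $\Phi$ with $D^{r+1}U=\Phi(j(U))$ for all $U\in\mathcal{S}$. Define
$$
\db_{\mathcal{K}}(t_0,\dots,t_r)=\big(Dt_0-t_1,\ \dots,\ Dt_{r-1}-t_r,\ Dt_r-\Phi(t_0,\dots,t_r)\big).
$$
This is a $\db$-operator, and $\db_{\mathcal{K}}j(U)=0$ for $U\in\mathcal{S}$. Since $j$ is linear over $\mathcal{O}_M$, the composition $\hat b_k=j\circ b_k$ defines a bundle map. Lemma \ref{lemma:closed} completes the proof.
\end{proof}

The point of the lemma is that the same bundle $\mathcal{K}$ serves for every $k$.

\section{Proof of Theorem \ref{thm:finite}}

Let $f:C\to M$ be as in part (i). Then $F=f^*\Omega$ is semistable of slope $\mu>0$.

\begin{lemma}\label{lemma:nil}
For large $k$, the map $b_k$ vanishes at all points of $f(C)$.
\end{lemma}
\begin{proof}
Since $f$ is holomorphic, $\db_{\mathcal{K}}$ pulls back to a $\db$-operator on $f^*\mathcal{K}$. As $C$ is a curve, this makes $f^*\mathcal{K}$ a holomorphic bundle. By Lemma \ref{lemma:jets} the map $f^*\hat b_k:F^{\otimes k}\to f^*\mathcal{K}$ is holomorphic. If it is nonzero, its image is a subsheaf of slope at least $k\mu$. This is impossible for large $k$.
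\end{proof}

For an $m$-tuple $\mathbf{k}=(k_1,\dots,k_m)$ of positive integers put $|\mathbf{k}|=\sum k_i$, and consider the bundle map
$$
w_{\mathbf{k}}=b_{k_1}\wedge\cdots\wedge b_{k_m}:\ \Omega^{\otimes|\mathbf{k}|}\longrightarrow\wedge^mT''.
$$
The map $w_{(1,\dots,1)}$ is nowhere zero. By Lemma \ref{lemma:nil} only finitely many of the maps $f^*w_{\mathbf{k}}$ are not identically zero. Among these choose one with $|\mathbf{k}|$ maximal.

Evaluate $w_{\mathbf{k}}$ on local holomorphic $1$-forms and apply $\nabla_{\alpha^\sharp}$. By (\ref{eq:recursion}) and the Leibniz rule, the result is a sum of values of maps $w_{\mathbf{k}'}$ with $|\mathbf{k}'|=|\mathbf{k}|+1$. By maximality it vanishes at all points of $f(C)$. The vectors $\alpha^\sharp$ span $T''$. Therefore
$$
f^*w_{\mathbf{k}}:F^{\otimes|\mathbf{k}|}\longrightarrow L:=f^*\wedge^mT''
$$
is a nonzero holomorphic map, when $L$ is given the holomorphic structure defined by the $(0,1)$-part of $f^*\nabla$. It follows that $|\mathbf{k}|\mu\le\deg L$.

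The degree is a topological invariant, and $\sharp$ identifies $L$ with $\det F$ as a smooth bundle. Hence $\deg L=m\mu$, and so $|\mathbf{k}|\le m$. In particular $w_{(2,1,\dots,1)}$ vanishes on $f(C)$. Since $b_1$ is onto $T''$, this forces $b_2=0$ on $f(C)$. By (\ref{eq:lie}), $T^c=0$ there. This proves part (i).

For part (ii), Proposition \ref{prop:curves} and part (i) show that $T^c$ vanishes on a dense set. So $g$ is K\"ahler and $\nabla$ is the Levi-Civita connection. By de Rham's theorem the universal cover is a product of a flat factor and irreducible K\"ahler factors, and $G$ is the product of their holonomy groups. The complexifications of $\mathfrak{u}(k)$, $\mathfrak{su}(k)$ with $k\ge2$, and $\mathfrak{sp}(k)$ all contain matrices of rank one. So these algebras do not occur, and by Theorem \ref{thm:BS} every factor is symmetric.

A compact factor would make $M$ uniruled, so there is none. Then $\Ric\le0$ and $K_M$ is nef. A flat factor would give $K_M^m=0$, which is impossible for a nef and big line bundle. Hence the universal cover is a bounded symmetric domain. \qed

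\section{Proof of Theorem \ref{thm:main}}

By Theorem \ref{thm:finite} and Proposition \ref{prop:linear}(ii), it remains to exclude $\mathsf{SU}(m)$, $\mathsf{Sp}(\ell)$ and $\mathsf{Sp}(\ell)\mathsf{U}(1)$, where $m=2\ell\ge4$ in the last two cases. Let $\rho=\I\tr(\Rm|_{T'})$ be the Ricci form of the Bismut connection, and $\rho^c$ that of the Chern connection. The first lemma is a form of the known vanishing theorems for plurigenera \cite{AI, IP}. We include its short proof.

\begin{lemma}\label{lemma:scalar}
If $M$ is compact and $\rho\wedge\omega^{m-1}\ge0$, then the Kodaira dimension of $M$ is at most zero.
\end{lemma}
\begin{proof}
Let $\eta$ be the $(1,0)$-form $\eta(X)=\tr T^c(X,\cdot)$, so that $\partial\omega^{m-1}=\eta\wedge\omega^{m-1}$. By (\ref{eq:basic}), the unitary connections on $\wedge^mT'$ satisfy $\nabla^c-\nabla=\eta-\bar\eta$. Thus $\rho^c=\rho+\I\,d(\eta-\bar\eta)$.

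By \cite{Gau77} there is a real function $u$ such that $\Theta=e^u\omega^{m-1}$ satisfies $\partial\db\Theta=0$. Put $\gamma=\eta+\partial u$, so that $\db\Theta=\bar\gamma\wedge\Theta$. Then
$$
\int_M\I\,\db\eta\wedge\Theta=\int_M\I\,\db\gamma\wedge\Theta=\int_M\I\,\gamma\wedge\bar\gamma\wedge\Theta\ge0 .
$$
Adding the conjugate gives $\int_M\rho^c\wedge\Theta\ge0$. If $Z$ is the divisor of a nonzero section of $kK_M$, the Poincar\'e--Lelong formula gives $\int_Z\Theta=-\frac{k}{2\pi}\int_M\rho^c\wedge\Theta\le0$. So $Z$ is empty, and $h^0(kK_M)\le1$.
\end{proof}

This excludes $\mathsf{SU}(m)$ and $\mathsf{Sp}(\ell)$, for which $\rho=0$. For the remaining group we need to extend the vanishing of holomorphic vector fields on a manifold of general type.

\begin{lemma}\label{lemma:skew}
Let $(M,g)$ be a compact Hermitian manifold of general type. Let $\xi$ be a smooth $(1,0)$-vector field such that $g(\db_U\xi,W)$ is skew-symmetric in $U,W\in T''$. Then $\xi=0$.
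\end{lemma}
\begin{proof}
Let $\nu$ be any smooth volume form, with density $e^\varphi$ in holomorphic coordinates. The divergence with respect to $\nu$ is $\dv\xi=\partial_i\xi^i+\varphi_i\xi^i$. Direct computation gives the Bochner type identity
$$
\dv(\db_{\bar\xi}\,\xi)=\partial_{\bar j}\xi^i\,\overline{\partial_{\bar i}\xi^j}+\bar\xi(\dv\xi)-\varphi_{i\bar j}\xi^i\bar\xi^j .
$$
In coordinates which are $g$-unitary at a given point, the matrix $\partial_{\bar j}\xi^i$ is skew-symmetric there. So the first term on the right is $-|\db\xi|^2_g$. Integrating, we obtain
\begin{equation}\label{eq:bochner}
\int_M\varphi_{i\bar j}\xi^i\bar\xi^j\,\nu=-\int_M\big(|\db\xi|_g^2+|\dv\xi|^2\big)\,\nu\le0 .
\end{equation}

Choose sections $s_a$ of $kK_M$ which define a generically immersive map. Locally put $\psi=\log\sum|s_a|^2$. Outside the base locus $(\psi_{i\bar j})\ge0$, and it is positive definite on a dense open set. Fix a smooth volume form with local densities $e^{\varphi_0}$, and apply (\ref{eq:bochner}) with $k\varphi=\log(e^\psi+\epsilon e^{k\varphi_0})$. Outside the base locus,
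$$
k\,\I\partial\db\varphi\ \ge\ t_\epsilon\,\I\partial\db\psi+(1-t_\epsilon)\,k\,\I\partial\db\varphi_0,
\qquad t_\epsilon=\frac{e^\psi}{e^\psi+\epsilon e^{k\varphi_0}} .
$$
As $\epsilon\to0$ we have $t_\epsilon\to1$ almost everywhere. Fatou's lemma for the first term and dominated convergence for the second give
$$
\int_M\psi_{i\bar j}\xi^i\bar\xi^j\,\Big(\sum|s_a|^2\Big)^{1/k}\le0 .
$$
Hence $\xi=0$.
\end{proof}

From now on assume that $G=\mathsf{Sp}(\ell)\mathsf{U}(1)$ with $m=2\ell\ge4$. The symplectic form spans the only $G$-invariant line in $\wedge^{2,0}$. Since $G$ is normal in the full holonomy group, this line defines a $\nabla$-parallel line bundle on $M$. Let $\sigma$ be a local section of it, normalized so that the matrix $(\sigma_{ij})$ in a unitary frame $\{e_i\}$ is unitary. Write $\nabla\sigma=a\otimes\sigma$.

Put $J_1=J$. Define a real endomorphism $J_2$ by $J_2e_k=\sum_l\sigma_{kl}\bar e_l$, and define $J_3$ in the same way from $\I\sigma$. These are three anticommuting orthogonal almost complex structures. The plane spanned by $J_2$ and $J_3$ is parallel, and $\mathfrak{sp}(\ell)$ commutes with all three. With $\{\epsilon_a\}$ a real orthonormal frame, set
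$$
\theta_s(X)=\sum_cH(J_sX,\epsilon_c,J_s\epsilon_c),\qquad s=1,2,3 .
$$

\begin{lemma}\label{lemma:lee}
If $M$ is compact and of general type, then $\theta_1=\theta_2=\theta_3$.
\end{lemma}
\begin{proof}
Wedging with $\sigma^{\ell-1}$ maps $\wedge^{1,0}$ isomorphically onto $\wedge^{m-1,0}$. So there is a unique $(1,0)$-form $c$ with
\begin{equation}\label{eq:c}
\partial\sigma\wedge\sigma^{\ell-2}=c\wedge\sigma^{\ell-1}.
\end{equation}
Rescaling $\sigma$ changes $c$ and $a^{1,0}$ by the same form. Thus $\lambda=c-a^{1,0}$ is defined on all of $M$.

Let $X=\overline{\alpha^\sharp}$ with $\alpha$ holomorphic. Let $\mathcal{L}_X=\iota_X\partial+\partial\iota_X$ be the Lie derivative on $(p,0)$-forms. It commutes with $\partial$, and by the conjugate of (\ref{eq:lie}) it equals $\nabla_X$. In particular $\mathcal{L}_X\sigma=a(X)\sigma$. Applying $\mathcal{L}_X$ to (\ref{eq:c}) gives $\mathcal{L}_Xc=\partial(a(X))$, that is,
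$$
\partial(\lambda(X))=-\iota_X\partial c .
$$
By (\ref{eq:par}), $\nabla^c_YX=0$ for $Y\in T'$. Hence $(\nabla^c_Y\lambda)(X)=-\partial c(X,Y)$, which is skew-symmetric in $X,Y\in T'$. So the $(1,0)$-vector field $\xi$ dual to $\bar\lambda$ satisfies the hypothesis of Lemma \ref{lemma:skew}. We conclude that $\lambda=0$.

Now consider the $(3,0)$-form $\tau=\partial\sigma-a^{1,0}\wedge\sigma$. Summing over repeated indices, its components are
$$
\tau_{ijk}=H_{ij\bar l}\sigma_{lk}+H_{jk\bar l}\sigma_{li}+H_{ki\bar l}\sigma_{lj}.
$$
The equation $\lambda=0$ says that $\tau\wedge\sigma^{\ell-2}=0$. Thus $\tau$ is primitive for $\sigma$, and its contraction with $\sigma^{-1}=-\bar\sigma$ vanishes:
\begin{equation}\label{eq:prim}
0=\bar\sigma_{ij}\tau_{ijk}=\bar\sigma_{ij}H_{ij\bar l}\sigma_{lk}+2H_{kj\bar j}.
\end{equation}
On the other hand $H$ has no $(0,3)$-part, so the definitions give
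$$
\theta_1(e_k)=2H_{kj\bar j},\qquad\theta_2(e_k)=-\bar\sigma_{ij}H_{ij\bar l}\sigma_{lk}.
$$
By (\ref{eq:prim}), $\theta_1=\theta_2$. The expression for $\theta_2$ does not change when $\sigma$ is replaced by $\I\sigma$, so $\theta_3=\theta_2$.
\end{proof}

The last step contracts the Bianchi identity with the squares of the K\"ahler forms, as is done for a single complex structure in \cite{AI, IP}.

\begin{lemma}\label{lemma:bianchi}
If $\theta_1=\theta_2=\theta_3$, then $\rho\wedge\omega^{m-1}\ge0$.
\end{lemma}
\begin{proof}
We use the frame $\{\epsilon_a\}$, sum over repeated indices, and write $\Rm_{abcd}=g(\Rm_{\epsilon_a,\epsilon_b}\epsilon_c,\epsilon_d)$. For $\phi_{ab}=g(J_s\epsilon_a,\epsilon_b)$ define the $4$-form
$$
\Psi^s_{abcd}=\phi_{ab}\phi_{cd}+\phi_{ac}\phi_{db}+\phi_{ad}\phi_{bc}.
$$
Then $\Psi=2\Psi^1-\Psi^2-\Psi^3$ is $\nabla$-parallel. The first Bianchi identity is
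$$
\mathfrak{S}\,\Rm_{X,Y}Z=\mathfrak{S}\,\{(\nabla_XT)(Y,Z)+T(T(X,Y),Z)\},
$$
where $\mathfrak{S}$ is the cyclic sum. Contracting it with $\Psi$ yields
\begin{equation}\label{eq:contract}
\Psi_{abcd}\Rm_{abcd}=\nabla_a(\Psi_{abcd}H_{bcd})+\Psi_{abcd}H_{abe}H_{cde}.
\end{equation}
Since $\Psi^s_{abcd}H_{bcd}=3\theta_s(\epsilon_a)$, the first term on the right is zero. For the second term we have
$$
\Psi^s_{abcd}H_{abe}H_{cde}=|\theta_s|^2-2Q_s,\qquad Q_s=H_{abe}\,H(J_s\epsilon_a,J_s\epsilon_b,\epsilon_e).
$$
The operator
$$
H\longmapsto H(J_s\cdot,J_s\cdot,\cdot)+H(J_s\cdot,\cdot,J_s\cdot)+H(\cdot,J_s\cdot,J_s\cdot)
$$
has eigenvalue $1$ on forms of $J_s$-type $(2,1)+(1,2)$, and eigenvalue $-3$ on forms of $J_s$-type $(3,0)+(0,3)$. Hence $Q_s\le\frac13H_{abc}H_{abc}$, with equality for $s=1$. The right side of (\ref{eq:contract}) is therefore $-2(2Q_1-Q_2-Q_3)\le0$.

For the left side write $\Rm_{X,Y}=\Rm'_{X,Y}-\frac1m\rho(X,Y)J$ with $\Rm'_{X,Y}\in\mathfrak{sp}(\ell)$. Put $\kappa=\frac1m\rho(\epsilon_a,J\epsilon_a)$. We have
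$$
\Psi^s_{abcd}\Rm_{abcd}=\phi_{ab}\phi_{cd}\Rm_{abcd}-2\,g(\Rm_{\epsilon_a,\epsilon_b}J_s\epsilon_a,J_s\epsilon_b).
$$
Elements of $\mathfrak{sp}(\ell)$ commute with each $J_s$ and are orthogonal to it, while $J$ anticommutes with $J_2$ and $J_3$. So this expression equals $-2m\kappa-2\Rm'_{abab}+2\kappa$ for $s=1$, and $-2\Rm'_{abab}-2\kappa$ for $s=2,3$. The left side of (\ref{eq:contract}) is thus $-4(m-2)\kappa$. As $m\ge4$, we get $\kappa\ge0$, which is the claim.
\end{proof}

Lemmas \ref{lemma:lee}, \ref{lemma:bianchi} and \ref{lemma:scalar} show that $\mathsf{Sp}(\ell)\mathsf{U}(1)$ cannot occur on a manifold of general type. This finishes the proof of Theorem \ref{thm:main}. \qed

\section{Proof of Theorem \ref{thm:BC}}

Let $\omega_0$ be a Ricci-flat K\"ahler metric on $S$ \cite{Yau-Ric}. Note that $\mathcal{BC}$-$p$ positivity is an open condition on the curvature tensor, because the Grassmannian is compact.

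\begin{lemma}\label{lemma:K3}
The metric $\omega_0$ is $\mathcal{BC}$-$1$ positive at some point.
\end{lemma}
\begin{proof}
The curvature operator of $\omega_0$ is the anti-self-dual Weyl tensor $W^-$, which acts on primitive $(1,1)$-forms. For a unit vector $e$ the Hermitian form $\Rm(\cdot,\cdot,e,\bar e)$ is trace-free, so it has a positive eigenvalue unless it is zero. If it is zero, then $W^-$ annihilates the primitive part of $\I\,e\wedge\bar e$, which is nonzero. So it suffices to find a point where $\det W^-\ne0$.

On a compact Ricci-flat $4$-manifold, $\int|\nabla W^-|^2$ is a constant multiple of $\int\det W^-$, by the Weitzenb\"ock formula of \cite{Der}. If $\det W^-\equiv0$, then $\omega_0$ is locally symmetric and Ricci-flat, hence flat. This is impossible on a K3 surface.
\end{proof}

Choose a coordinate ball $B=\{|z|<1\}\subset S$ such that $\omega_0$ is $\mathcal{BC}$-$1$ positive on $\overline B$. Let $\chi=h(|z|^2)$ on $B$, with $h(x)=-e^{-1/(1-x)}$, and let $\chi=0$ outside $B$. On $B$ we have $h'>0$ and
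$$
\chi_{i\bar j}=h'\delta_{ij}+h''\bar z_iz_j .
$$
So $\I\partial\db\chi$ has a positive direction at every point of $B$.

By Yau's theorem there are K\"ahler metrics $\omega_t\in[\omega_0]$ with $\Ric(\omega_t)=t\I\partial\db\chi$. By the implicit function theorem $\omega_t\to\omega_0$ smoothly as $t\to0$. Fix a small $t>0$. Then $\omega_t$ is $\mathcal{BC}$-$1$ positive on $B$. It is also $\mathcal{BC}$-$2$ positive on $B$, because $\Rm_\Sigma=\Ric$ when $\Sigma$ is the whole tangent space. Outside $B$ the metric is Ricci-flat. There every $\Rm_\Sigma$ is trace-free, so it has a nonnegative eigenvalue.

Give $M=S\times\mathbb{P}^{m-2}$ the product $\omega$ of $\omega_t$ and the Fubini--Study metric. If $\Sigma$ is not tangent to $S$, then $\Rm_\Sigma(v)>0$ for every unit vector $v$ tangent to $\mathbb{P}^{m-2}$. If $\Sigma$ is tangent to $S$, the previous paragraph applies. Thus for all $p$ the metric $\omega$ is $\mathcal{BC}$-$p$ nonnegative on $M$, and $\mathcal{BC}$-$p$ positive on the open set $V=B\times\mathbb{P}^{m-2}$.

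It remains to make the holonomy generic. Take holomorphic coordinates $w$ centered at a point $x_0\in V$ and unitary there. Take a cut-off function $\zeta$ which equals $1$ near $x_0$ and has compact support in the part of the chart inside $V$. For small $\epsilon$ the K\"ahler metric
$$
\omega^\epsilon=\omega-\epsilon\I\partial\db(\zeta|w|^4)
$$
is still $\mathcal{BC}$-$p$ positive on $V$, and it agrees with $\omega$ elsewhere. Its curvature at $x_0$ is
$$
\Rm_{i\bar jk\bar l}+2\epsilon(\delta_{ij}\delta_{kl}+\delta_{il}\delta_{kj}).
$$
The tensor in parentheses acts on $\mathfrak{u}(m)$ as the invertible operator $A\mapsto A+(\tr A)\operatorname{id}$. So the determinant of the curvature operator on $\mathfrak{u}(m)$ at $x_0$ is a nonzero polynomial in $\epsilon$, and this operator is onto for all small $\epsilon>0$. Its image lies in the holonomy algebra. Hence $\omega^\epsilon$ has holonomy $\mathsf{U}(m)$.

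Finally $h^{2,0}(M)=1$, so $M$ is not rationally connected. Since $M$ contains $S$, it is not projective when $S$ is not. \qed

\begin{thebibliography}{99}

\bibitem{AI} B. Alexandrov and S. Ivanov, \textit{Vanishing theorems on Hermitian manifolds.} Differential Geom. Appl. \textbf{14} (2001), 251--265.

\bibitem{Berger} M. Berger, \textit{Sur les groupes d'holonomie homog\`ene des vari\'et\'es \`a connexion affine et des vari\'et\'es riemanniennes.} Bull. Soc. Math. France \textbf{83} (1955), 279--330.

\bibitem{BCHM} C. Birkar, P. Cascini, C. Hacon and J. McKernan, \textit{Existence of minimal models for varieties of log general type.} J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

\bibitem{CS} R. Cleyton and A. Swann, \textit{Einstein metrics via intrinsic or parallel torsion.} Math. Z. \textbf{247} (2004), 513--528.

\bibitem{CHSC} \textit{Compact Hermitian manifolds of nonzero constant Chern holomorphic sectional curvature are K\"ahler.} ArXiv:2612.20899.

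\bibitem{Der} A. Derdzi\'nski, \textit{Self-dual K\"ahler manifolds and Einstein manifolds of dimension four.} Compositio Math. \textbf{49} (1983), 405--433.

\bibitem{DN} Y. Du and Y. Niu, \textit{Quasi-positive curvature and projectivity.} ArXiv:2411.04621.

\bibitem{Fle} H. Flenner, \textit{Restrictions of semistable bundles on projective varieties.} Comment. Math. Helv. \textbf{59} (1984), 635--650.

\bibitem{Gau77} P. Gauduchon, \textit{Le th\'eor\`eme de l'excentricit\'e nulle.} C. R. Acad. Sci. Paris \textbf{285} (1977), 387--390.

\bibitem{Gau97} P. Gauduchon, \textit{Hermitian connections and Dirac operators.} Boll. Un. Mat. Ital. B (7) \textbf{11} (1997), suppl., 257--288.

\bibitem{Gue} H. Guenancia, \textit{Semistability of the tangent sheaf of singular varieties.} Algebr. Geom. \textbf{3} (2016), 508--542.

\bibitem{GQS} V. Guillemin, D. Quillen and S. Sternberg, \textit{The classification of the irreducible complex algebras of infinite type.} J. Analyse Math. \textbf{18} (1967), 107--112.

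\bibitem{IP} S. Ivanov and G. Papadopoulos, \textit{Vanishing theorems and string backgrounds.} Classical Quantum Gravity \textbf{18} (2001), 1089--1110.

\bibitem{Kob} S. Kobayashi, \textit{First Chern class and holomorphic tensor fields.} Nagoya Math. J. \textbf{77} (1980), 5--11.

\bibitem{KO} S. Kobayashi and T. Ochiai, \textit{Holomorphic structures modeled after compact Hermitian symmetric spaces.} Manifolds and Lie groups, Progr. Math. \textbf{14}, Birkh\"auser, 1981, 207--222.

\bibitem{Kostant} B. Kostant, \textit{Holonomy and the Lie algebra of infinitesimal motions of a Riemannian manifold.} Trans. Amer. Math. Soc. \textbf{80} (1955), 528--542.

\bibitem{NS} M. S. Narasimhan and C. S. Seshadri, \textit{Stable and unitary vector bundles on a compact Riemann surface.} Ann. of Math. \textbf{82} (1965), 540--567.

\bibitem{Ni-Crelle} L. Ni, \textit{The fundamental group, rational connectedness and the positivity of K\"ahler manifolds.} J. Reine Angew. Math. \textbf{774} (2021), 267--299.

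\bibitem{Ni-JGA} L. Ni, \textit{Holonomy and the Ricci curvature of complex Hermitian manifolds.} J. Geom. Anal. (2025).

\bibitem{Ni-26} L. Ni, \textit{Hermitian connections and holonomy with parallel torsions.} ArXiv:2611.28243.

\bibitem{Simons} J. Simons, \textit{On the transitivity of holonomy systems.} Ann. of Math. \textbf{76} (1962), 213--234.

\bibitem{Stecker} L. Stecker, \textit{Reducible holonomy in closed torsion geometries.} ArXiv:2602.01458.

\bibitem{Tang} K. Tang, \textit{Quasi-positive mixed curvature, vanishing theorems, and rational connectedness.} ArXiv:2405.03895.

\bibitem{Yau-Ric} S.-T. Yau, \textit{On the Ricci curvature of a compact K\"ahler manifold and the complex Monge--Amp\`ere equation, I.} Comm. Pure Appl. Math. \textbf{31} (1978), 339--411.

\bibitem{Yau-op} S.-T. Yau, \textit{Open problems in geometry.} Proc. Sympos. Pure Math. \textbf{54}, Part 1, Amer. Math. Soc., 1993, 1--28.

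\bibitem{ZZ} S. Zhang and X. Zhang, \textit{Compact K\"ahler manifolds with partially semi-positive curvature.} ArXiv:2504.13155.

\end{thebibliography}
\end{document}
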